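\documentclass[prd,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\lin}[1]{\langle #1\rangle}

\begin{document}

\title{On Nonlinear Perturbations in Warm Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Warm inflation has two interacting components, and its predictions rely on the decay of entropy perturbations beyond the Hubble radius. This decay has been established in linear theory. Here we prove it for the full Einstein equations, without symmetry, gradient expansion or slow-roll approximation, for general potentials and friction coefficients and for dissipation of any finite strength. The main result is that a patch barely larger than the horizon, initially close to a warm inflationary solution, stays close to it and becomes adiabatic exponentially fast, provided that an explicit $2\times2$ linear system is stable. This condition is also necessary, and the estimates are uniform in the number of e-folds. The nonlinear curvature perturbation then freezes. When the homogeneous modes decay faster than the spatial curvature, we show that the remaining entropy perturbation is proportional to this curvature, and we determine the coefficient. For a friction independent of the temperature the coefficient decreases as the dissipation grows.
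\end{abstract}

\maketitle

\section{Introduction}

Inflation can be tested because the perturbations it creates stop evolving after they leave the Hubble radius. If more than one form of matter is present this is no longer automatic, since entropy perturbations act as a source for the curvature perturbation.

Warm inflation \cite{berera} (WI) is a case in point. The inflaton feeds a radiation bath through a friction term $\Gamma$, so that two components are present at all times. De Oliveira and Jor\'as \cite{oj} studied the linearized equations and concluded that entropy perturbations can be neglected if the dissipation is very small. Their estimate of the entropy source is proportional to $\Gamma$, which left stronger dissipation open.

Later work removed this restriction at linear order. Hall, Moss and Berera \cite{hmb} integrated the perturbation equations numerically. Moss and Xiong \cite{mx} showed that homogeneous slow-roll solutions with $\Gamma\propto T^c$ are linearly stable for $|c|<4$, and inferred that only the curvature perturbation survives on large scales. The large-scale modes for $c=3$ were given by Mirbabayi and Gruzinov \cite{mg}, and linear gauge-invariant equations valid beyond slow roll by Laine, Procacci and Rogelj \cite{lpr}.

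Much less is known beyond linear order. The usual argument for the conservation of the curvature perturbation \cite{sep} assumes that the gradient expansion is valid and that the pressure is adiabatic. Nonlinear stability has been proved for a scalar field alone \cite{ring} and for a fluid with a cosmological constant \cite{fluid}, but these theorems involve no exchange of energy. To our knowledge, the rigorous nonlinear results on WI concern only homogeneous solutions \cite{abm}.

Our aim is to prove that inhomogeneous WI becomes adiabatic in full general relativity. We obtain a necessary and sufficient condition on the background, the rate of decay, and the leading entropy perturbation. The dissipation does not have to be small.

In Section II we introduce the equations, the nonlinear entropy perturbations and the conditions on the background. Section III contains the main result and its proof. The amplitude of the entropy perturbations is found in Section IV. In Section V we treat the two models of Ref.~\cite{oj} and a family of exact solutions, and we conclude in Section VI. The evolution equations and the energy estimate are derived in two appendices.

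\section{Dynamical aspects of warm inflation and the conditions on the background}

We use the signature $(-+++)$ and set $8\pi/m_{pl}^2=1$. The Einstein equations have as sources a canonical scalar field with potential $V(\phi)$ and radiation, $T^{(r)}_{\mu\nu}=\frac13\rho_r(4u_\mu u_\nu+g_{\mu\nu})$. The two interact as in Ref.~\cite{oj},
\begin{equation}
\Box\phi-V_\phi=\Gamma\phi_u,\qquad
\nabla^\mu T^{(r)}_{\mu\nu}=-\Gamma\phi_u\nabla_\nu\phi,\qquad \phi_u\equiv u^\mu\nabla_\mu\phi .
\label{model}
\end{equation}
We write $\ell=\frac14\ln\rho_r$, which is $\ln T$ up to a constant. The functions $V(\phi)$ and $\Gamma(\phi,\ell)>0$ are smooth.

The background is an exact flat FRW solution $(a,\phi_0,\ell_0)$ with $H>0$ and $\dot\phi_0\neq0$. A prime denotes a derivative with respect to the number of e-folds $N$, which increases with time. We define on the background
\begin{gather}
\epsilon_\phi=\frac{\dot\phi_0^2}{2H^2},\qquad \epsilon_r=\frac{2\rho_r}{3H^2},\qquad
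\epsilon=\epsilon_\phi+\epsilon_r=-\frac{H'}{H},\qquad \eta=-\frac{\ddot\phi_0}{H\dot\phi_0},\nonumber\\
Q=\frac{\Gamma}{3H},\qquad j=\frac{\Gamma\dot\phi_0^2}{4H\rho_r}=1+\ell_0',\qquad
\gamma(N,z)=\frac{\Gamma(\phi_0,\ell_0+z)}{\Gamma(\phi_0,\ell_0)},\qquad c=\partial_z\gamma(N,0).
\end{gather}
Here $\epsilon$, $\eta$ and $Q$ are the $\epsilon_{wi}$, $\eta_{wi}$ and $\alpha$ of Ref.~\cite{oj}. Note that $j\epsilon_r=Q\epsilon_\phi$. The comoving Hubble radius $\sigma=1/aH$ obeys $\sigma'=-(1-\epsilon)\sigma$, and we normalize it by $\sigma(0)=1$.

In an inhomogeneous solution we use the inflaton as a clock, following Refs.~\cite{sep,mx}. Let $m$ be the scalar defined by $\phi=\phi_0(m)$. Let $n^\mu$ be the future unit normal to the level sets of $\phi$, and $\phi_n=n^\mu\nabla_\mu\phi$. The nonlinear entropy perturbation is $S=(S_\phi,S_r)^T$, with
\begin{equation}
S_\phi=\ln\frac{\phi_n}{\dot\phi_0(m)},\qquad S_r=\ell-\ell_0(m).
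\end{equation}
These scalars vanish when the energy densities and pressures are the same functions of $\phi$ as in the background. To linear order, the non-adiabatic pressure used in Ref.~\cite{oj} is
\begin{equation}
\tau\delta S\equiv\delta p-c_s^2\delta\rho=(1-c_s^2)\,\dot\phi_0^2S_\phi+\tfrac43(1-3c_s^2)\,\rho_rS_r ,
\label{nad}
\end{equation}
where $c_s^2=\dot p/\dot\rho$.

Let $\Theta$, $\varsigma$ and $R$ be the expansion, shear and intrinsic scalar curvature of the level sets, and let $u_n=-u^\mu n_\mu$. Since $\nabla_\mu\phi=-\phi_nn_\mu$, Eq.~(\ref{model}) and the Gauss equation give
\begin{gather}
n\cdot\nabla\phi_n+(\Theta+u_n\Gamma)\phi_n+V_\phi=0,\qquad
u\cdot\nabla\ell+\tfrac13\nabla\cdot u=\frac{u_n^2\Gamma\phi_n^2}{4\rho_r},\nonumber\\
\tfrac13\Theta^2=\tfrac12\phi_n^2+V+\tfrac13(4u_n^2-1)\rho_r-\tfrac12R+\tfrac12|\varsigma|^2 .
\label{cov}
\end{gather}
Suppose for a moment that $u=n$ and $\varsigma=0$. With $\hat\Theta=\Theta/3H(m)$ and $\mathcal K=R/12H(m)^2$, these equations become
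\begin{align}
dS_\phi/dm&=\eta+(3+3Q-\eta)e^{-2S_\phi}-3(\hat\Theta+Q\gamma)e^{-S_\phi},\nonumber\\
dS_r/dm&=1-j+j\gamma\,e^{S_\phi-4S_r}-\hat\Theta e^{-S_\phi},\label{hom}\\
3\hat\Theta^2&=3+\epsilon_\phi(e^{2S_\phi}-1)+\tfrac32\epsilon_r(e^{4S_r}-1)-6\mathcal K,\nonumber
\end{align}
where the coefficients are evaluated at $m$ and $\gamma=\gamma(m,S_r)$. Their linear part is
\begin{equation}
\frac{dS}{dm}=AS+\binom31\mathcal K,\qquad
A=\begin{pmatrix}-(3+3Q-2\eta+\epsilon_\phi)&-3(Qc+\epsilon_r)\\[2pt] 1+j-\frac13\epsilon_\phi&-(4-c)j-\epsilon_r\end{pmatrix}.
\label{A}
\end{equation}
For $\eta=0$ and $j=1$, $A$ reduces to the matrix of Moss and Xiong \cite{mx}. We denote by $G(N_2,N_1)$ the propagator of $S'=AS$.

We call a function positive on average if its integral over every interval of length $l$ is at least $\nu l-C_0$, for fixed $\nu>0$ and $C_0$. On the range $-1\le N\le N_e+1$, where $N_e$ may be infinite, we require the following.
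\begin{itemize}
\item[(i)] The functions $\epsilon,\eta,Q,j$, and $\gamma$ for $|z|\le1$, are bounded together with each of their derivatives.
\item[(ii)] The functions $1-\epsilon$ and $4j-1+\epsilon$ are positive on average.
\item[(iii)] There is $\lambda>0$ such that $\|G(N_2,N_1)\|\le C_0e^{-\lambda(N_2-N_1)}$ for $N_2\ge N_1$.
\end{itemize}
No parameter is assumed to be small. Condition (ii) says that the expansion accelerates and that the radiation is replenished. The bounds in (i) extend to $\epsilon_\phi$ and $\epsilon_r$, since $\epsilon_\phi'=2(\epsilon-\eta)\epsilon_\phi$.

These conditions cover slow-roll WI at any $Q$. For $\epsilon=\eta=0$ and $j=1$ the matrix $A$ becomes a matrix $A_0(Q,c)$ with eigenvalues $-\lambda_\pm$, where
\begin{equation}
\lambda_\pm^2-(7+3Q-c)\lambda_\pm+3\,[\,4-c+(4+c)Q\,]=0 .
\label{char}
\end{equation}
Both roots have positive real part if $|c|<4$. Let $(Q,c)$ stay in a compact subset of $[0,\infty)\times(-4,4)$, and take $0<\lambda<\min\operatorname{Re}\lambda_\pm$ on this set. There is then an $l$ such that $\|e^{lA_0}\|\le\frac12e^{-\lambda l}$ throughout the set. Suppose that
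\begin{equation}
\epsilon,\ |\eta|,\ |j-1|,\ |Q'|,\ |c'|\le\mu .
\label{sr}
\end{equation}
On an interval of length $l$, $A$ differs from the initial value of $A_0$ by $O(\mu)$. Hence $\|G(N+l,N)\|\le e^{-\lambda l}$ for small $\mu$, and (iii) follows by iteration. Condition (ii) is immediate.

\section{Nonlinear perturbations in warm inflation}

We take Gaussian coordinates, $ds^2=-dt^2+g_{ij}dx^idx^j$, and use the background function $N(t)$ as time. Let $e_I=e_I^i\partial_i$ be an orthonormal spatial frame, parallel transported along the $t$ lines. In this frame $K_{IJ}$ is the extrinsic curvature, $\omega_{IJ}$ the spatial connection (see Appendix A), and $u_I$ the velocity of the radiation. We set $\phi_t=\partial_t\phi$ and $\psi_I=e_I\phi$. The perturbation $U$ is the collection of
\begin{gather}
\theta=H\,[t_0(\phi)-t],\qquad E=ae-1,\qquad \Pi=\phi_t/\dot\phi_0-1,\qquad \Psi=\psi/\dot\phi_0,\nonumber\\
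L=\ell-\ell_0,\qquad u_I,\qquad \kappa=K/H-1,\qquad \Omega=\omega/H .
\end{gather}
Here $t_0(\phi)$ is the time at which the background takes the value $\phi$. Background quantities without an argument are evaluated at $N$.

Write the metric induced on the level sets of $\phi$ as $a(m)^2\hat h_{ij}dx^idx^j$. The nonlinear curvature perturbation is $\zeta=\frac16\ln\det\hat h$, and the remaining part of $\hat h$ contains the tensor modes. For any $b>0$ we consider the shrinking balls
\begin{equation}
B_N=\Big\{|x|\le b+(1+b)\int_N^{N_e}\sigma\,d\bar N\Big\}.
\end{equation}
For small $b$, the ball $B_0$ is barely larger than the horizon.

\medskip\noindent{\bf Result 1.} {\it Assume (i)--(iii), and fix $b>0$ and $0<\lambda_1<\lambda$. There are constants $s$, $\delta_0>0$ and $C$ with the following property. They depend on $b$, $\lambda_1$ and the bounds in (i)--(iii), but not on $N_e$. Take smooth data on $B_0$ that satisfy the constraints and $\|U\|_{H^s(B_0)}\le\delta\le\delta_0$. Then there is a unique smooth solution in the whole region $0\le N\le N_e$, $x\in B_N$, and it obeys
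\begin{equation}
|U|\le C\delta,\qquad |S|\le C\delta\,\mathcal E(N),\qquad
|\hat h(N_2,x)-\hat h(N_1,x)|\le C\delta\,\mathcal E(N_1)\quad(N_2\ge N_1),
\label{main}
\end{equation}
where}
\begin{equation}
\mathcal E(N)=e^{-\lambda_1N}+\int_0^Ne^{-\lambda_1(N-\bar N)}\sigma(\bar N)^2\,d\bar N .
\label{E}
\end{equation}

By (ii), $\mathcal E$ decays exponentially. Thus the entropy perturbations die out, while $\zeta$ and the tensor modes freeze.

The energy of the perturbations need not decay, and for $c>0$ they are in fact amplified inside the Hubble radius \cite{gm}. We therefore let a high Sobolev norm grow, and use it only to control the gradient terms by interpolation. This strategy comes from work on stable singularities \cite{frs}, and the restriction to a ball follows Ringstr\"om \cite{ring}. Below, $\partial$ is a spatial coordinate derivative and all norms are taken on $B_N$. The symbol $\lin X$ stands for an expression linear in $X$ whose coefficients are smooth functions of $(N,U)$, with derivatives bounded uniformly in $N$ for small $U$.

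It is shown in Appendix A that $U$ obeys a symmetric hyperbolic system,
\begin{equation}
M^0(U)\,U'+\sigma M^i(U)\,\partial_iU=\lin U .
\label{sys}
\end{equation}
In Appendix B we show that there is a $\Lambda$, {\it independent of $s$}, such that
\begin{equation}
\|U(N)\|_{H^s}\le C_s\,\delta\,e^{\Lambda N}
\label{energy}
\end{equation}
as long as $\|U\|_{C^1}$ remains below a positive constant that depends on $s$. We also show there that the solution can be continued while this holds.

To see the damping we compare with the background at $m$ rather than at $N$. Define
\begin{equation}
y_1=\ln\frac{\phi_t}{\dot\phi_0(m)},\qquad y_2=S_r,\qquad y_3=\frac{\tr K}{3H(m)}-1,\qquad
\Sigma=\frac{K-\frac13\tr K}{H(m)},\qquad \hat E=a(m)e ,
\end{equation}
and put $y=(y_1,y_2)^T$ and $W=(u,\Psi,\Omega)$. Near $U=0$, the variables $(\theta,\hat E-1,y,y_3,\Sigma,W)$ are related to $U$ by a change of variables that is smooth uniformly in $N$ and fixes the origin. They satisfy (see Appendix A)
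\begin{align}
\Psi&=\sigma\lin{\partial\theta},\qquad \Omega=\sigma\lin{\partial E},\label{o1}\\
u'&=-4j\,u+\lin U\lin u+\lin\Psi+\sigma\lin{\partial U},\label{o2}\\
\Sigma'&=-(3-\epsilon)\Sigma+\lin U\lin\Sigma+\sigma\lin{\partial\Omega}+\lin W\lin W,\label{o3}\\
y'&=Ay+\lin U\lin y+Z,\qquad y_3=\lin y+Z,\label{o4}\\
\theta'&=-\epsilon\theta+\lin y,\qquad \hat E'=\lin y+\lin\Sigma+Z,\label{o5}
\end{align}
where $Z$ denotes any expression of the form
\begin{equation}
Z=\sigma\lin{\partial W}+\sigma\lin W\lin{\partial U}+\lin W\lin W+\lin\Sigma\lin\Sigma .
\end{equation}

We shall use Gr\"onwall's inequality in the algebra $C^k$ in the following form. Let $z'=\mathcal B(N)z+Yz+F$, where the propagator of $\mathcal B$ is bounded by $C\exp(-\int r)$ and $\|Y\|_{C^k}\le d$. Then
\begin{equation}
\|z(N)\|_{C^k}\le Ce^{-\int_0^N(r-C_1d)}\|z(0)\|_{C^k}+C\int_0^Ne^{-\int_{\bar N}^N(r-C_1d)}\|F(\bar N)\|_{C^k}\,d\bar N ,
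\label{gron}
\end{equation}
with $C_1$ independent of $d$. The rates that occur are $r=4j$, $3-\epsilon$ and $\lambda$. All three are positive on average by (ii) and (iii).

We first prove that $U$ stays small. Assume that $\|U\|_{C^6}\le D\delta$ up to some time. The constant $D\ge1$ will be fixed below, and $\delta_0$ will be chosen after it so that $D\delta_0$ is small. By the Sobolev and interpolation inequalities,
\begin{equation}
\|U\|_{C^7}\le C\|U\|_{C^0}^{1-q}\|U\|_{H^s}^q\le CD^{1-q}\delta\,e^{q\Lambda N},\qquad q=\frac7{s-2}.
\end{equation}
Condition (ii) gives $\sigma\le Ce^{-\nu N}$. Since $\Lambda$ does not depend on $s$, we can fix $s\ge10$ with $q\Lambda\le\nu/2$. Then
\begin{equation}
\sigma\|U\|_{C^7}\le CD^{1-q}\delta\,e^{-\nu N/2}.
\end{equation}

Now we go through Eqs.~(\ref{o1})--(\ref{o4}) in order, using Eq.~(\ref{gron}). They show that $\Psi$, $\Omega$, $u$, $\Sigma$, $Z$, $y$ and $y_3$ are bounded in $C^6$ by $CD^{1-q}\delta e^{-\nu_1N}$, for some $\nu_1>0$. Integrating Eq.~(\ref{o5}), where $\epsilon\ge0$, bounds $\theta$ and $\hat E-1$ by $CD^{1-q}\delta$. Therefore
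\begin{equation}
\|U\|_{C^6}\le C_2D^{1-q}\delta ,
\end{equation}
with $C_2$ independent of $D$ and $N_e$. We choose $D$ so large that our assumption holds strictly at $N=0$ and that $C_2D^{1-q}\le D/2$. The assumption is then improved, so by continuity it never fails. The solution exists up to $N_e$, and $\|U\|_{C^6}\le C\delta$.

With this bound we go through the equations once more. Equation~(\ref{o1}) gives $\Psi,\Omega=O(\delta\sigma)$ in $C^5$. Next, observe that
\begin{equation}
e^{-\int_{\bar N}^N4j}=\frac{\sigma(N)}{\sigma(\bar N)}\,e^{-\int_{\bar N}^N(4j-1+\epsilon)},\qquad
e^{-\int_{\bar N}^N(3-\epsilon)}=\frac{\sigma(N)^2}{\sigma(\bar N)^2}\,e^{-\int_{\bar N}^N(1+\epsilon)} .
\end{equation}
The remaining exponentials decay, so Eqs.~(\ref{o2}) and (\ref{o3}) give the first two of the bounds
\begin{equation}
\|W\|_{C^5}\le C\delta\sigma,\qquad \|(\Sigma,Z)\|_{C^4}\le C\delta\sigma^2,\qquad
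\|(y,y_3,\hat E')\|_{C^4}\le C\delta\,\mathcal E .
\label{sharp}
\end{equation}
The third follows from Eqs.~(\ref{o4}) and (\ref{o5}), once $\delta_0$ is small compared with $\lambda-\lambda_1$. We have used $\sigma^2\le C\mathcal E$, which holds because $\sigma'/\sigma$ is bounded.

Finally, the velocity of $n$ in our frame is $v_I=-\psi_I/\phi_t=O(\delta\sigma)$, and
\begin{equation}
S_\phi=y_1+\tfrac12\ln(1-|v|^2),\qquad
\hat h_{ij}=(\hat E^{-1})^I_i\,(\delta_{IJ}-v_Iv_J)\,(\hat E^{-1})^J_j .
\label{hh}
\end{equation}
From $\mathcal E'=-\lambda_1\mathcal E+\sigma^2$ and (ii) we have $\int_{N_1}^{N_2}\mathcal E\le C\mathcal E(N_1)$. Equations~(\ref{sharp}) and (\ref{hh}) now give Eq.~(\ref{main}), and Result 1 is proved.

Condition (iii) cannot be dropped. Suppose that (i) and (ii) hold, and that Eq.~(\ref{main}) holds with the same constants for every choice of initial time. Apply it to flat FRW perturbations, which obey Eq.~(\ref{hom}) with $\mathcal K=0$, and let their amplitude tend to zero. This gives $\|G(N,0)\|\le C\mathcal E(N)$ for every choice of origin, which is (iii) for some $\lambda>0$.

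Note also that smallness is required only within one ball, and that the constants do not depend on the initial time. The result can thus be applied around each point of a large slice, each with its own initial value of $N$. Over the whole slice, $\phi$ and $\zeta$ may vary by arbitrarily large amounts.

The proof also allows a smooth force. Let $X^i$ be labels carried by the radiation, so that $u\cdot\nabla X^i=0$ and $X=x$ initially. In Eq.~(\ref{model}) replace $\Gamma\phi_u$ by $\Gamma\phi_u-\xi$, where $\xi$ equals the background value of $\Gamma\dot\phi_0$ at $m$ times a given smooth function $\hat\xi(m,X)$. Suppose that $\hat\xi$ and its derivatives up to order $s$ are bounded by $\delta e^{-\lambda_\xi m}$, with $\lambda_\xi>0$. {\it Then Result 1 holds with $\sigma^2$ replaced by $\sigma^2+e^{-\lambda_\xi\bar N}$ in Eq.~(\ref{E})}, the constants now depending also on $\lambda_\xi$.

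To see this, include $X-x$ in $U$. Its transport equation, $(X-x)'=\sigma\lin u+\sigma\lin u\lin{\partial(X-x)}$, keeps the system symmetric hyperbolic and has an integrable right-hand side. The force adds to Eq.~(\ref{sys}) a term of $H^s$ norm at most $C\delta(1+\|U\|_{H^s})$, so Eq.~(\ref{energy}) still holds. In Eqs.~(\ref{o1})--(\ref{o5}) it adds $\hat\xi\lin{u,\Psi}$ to $u'$ and a term $O(\delta e^{-\lambda_\xi N})$ to $y'$. Both passes through these equations are otherwise unchanged. Thermal noise averaged over one e-fold and a fixed comoving volume falls roughly as $a^{-3/2}$, and provides the motivation for such a force.

\section{Amplitude of the entropy perturbations}

We return to $\xi=0$. When the homogeneous modes decay faster than $\sigma^2$, the entropy perturbation is determined by the spatial curvature alone.

\medskip\noindent{\bf Result 2.} {\it Assume in addition that $\lambda-2(1-\epsilon)$ is positive on average. Let $f$ be the bounded function defined by
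\begin{equation}
f'=[A+2(1-\epsilon)]f+\binom31,\qquad f(-1)=0 .
\label{f}
\end{equation}
Then, for small enough $\delta_0$ and some $\nu>0$,}
\begin{equation}
S=f(m)\,\frac{R}{12H(m)^2}+O(\delta\sigma^2e^{-\nu N}).
\label{slave}
\end{equation}

In the proof, $\nu>0$ may decrease from line to line. We take $\lambda_1$ close to $\lambda$, so that $\mathcal E\le C\sigma^2$. By Eq.~(\ref{sys}), all mixed derivatives of $U$ in $N$ and $x$ up to sixth order are $O(\delta)$. Differentiating Eqs.~(\ref{o1})--(\ref{o5}) then shows that the bounds (\ref{sharp}) also hold for mixed derivatives up to fourth order.

We first show that the radiation comes to rest with respect to $n$. The vectors $D_I=e_I+v_I\partial_t$ are tangent to the level sets of $\phi$, so $D_Im=0$. With $w=u-v$, Eqs.~(\ref{a5}) and (\ref{a7}) give
\begin{align}
\partial_tv_I+K_{IJ}v_J+D_Iy_1&=0,\nonumber\\
\partial_tu_I+K_{IJ}u_J+D_Iy_2&=-\Big(\partial_t\ell+\frac{3\Gamma\phi_t^2}{4\rho_r}\Big)w_I+H\,O(\delta\sigma^3).
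\end{align}
Subtracting, and using $D_Iy=H\,O(\delta\sigma^3)$, we find
\begin{equation}
w'=-[4j+O(\delta)]\,w+O(\delta\sigma^3)
\end{equation}
in $C^3$. By (ii) and Eq.~(\ref{gron}), $w$ and its first derivatives are $O(\delta\sigma e^{-\nu N})$.

It follows that $u_n-1$ and $(\nabla\cdot u-\Theta)/H$ are $O(\delta\sigma^2e^{-\nu N})$. In the second of these, spatial derivatives and the connection $\omega$ each supply a factor $\sigma$, and the time component of $u-n$ is $O(|v||w|+|w|^2+\delta\sigma^4)$. Equation~(\ref{sharp}) also gives $\varsigma=H\,O(\delta\sigma^2)$, and shows that $u\cdot\nabla S$ and $n\cdot\nabla S$ differ from $\partial_tS$ by $H\,O(\delta\sigma^3)$. Hence the exact equations (\ref{cov}) reduce to Eq.~(\ref{hom}) along each line of constant $x$, with errors $O(\delta\sigma^2e^{-\nu N})$.

Now $\mathcal K=\sigma(m)^2\hat R/12$, where $\hat R$ is the scalar curvature of $\hat h$. In the coordinates $(m,x)$, Eqs.~(\ref{sharp}) and (\ref{hh}) give $\hat h-1=O(\delta)$ and $\partial_m\hat h=O(\delta\sigma^2)$, both with two derivatives. Therefore
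\begin{equation}
\mathcal K=O(\delta\sigma^2),\qquad d\mathcal K/dm=-2(1-\epsilon)\mathcal K+O(\delta\sigma^4).
\end{equation}
The nonlinear terms of Eq.~(\ref{hom}) are then $O(\delta^2\sigma^4)$. By Eqs.~(\ref{A}) and (\ref{f}), the difference $z=S-f\mathcal K$ obeys
\begin{equation}
dz/dm=Az+O(\delta\sigma^2e^{-\nu N}).
\end{equation}
Our assumption gives $\|G(N_2,N_1)\|\le C[\sigma(N_2)/\sigma(N_1)]^2e^{-\nu(N_2-N_1)}$. This shows that $f$ is bounded and that $z=O(\delta\sigma^2e^{-\nu N})$, which proves Result 2.

In slow roll the coefficient is explicit. Both roots of Eq.~(\ref{char}) have real part larger than 2 precisely when
\begin{equation}
\Delta\equiv2-c+3Q(2+c)>0\qquad\text{and}\qquad 3+3Q-c>0 .
\end{equation}
Let $(Q,c)$ stay in a compact part of this region, and assume Eq.~(\ref{sr}). The vector $f_0=-(A_0+2)^{-1}(3,1)^T$ solves Eq.~(\ref{f}) up to a source of order $\mu$, so $f=f_0+O(\mu)+O(e^{-\nu m})$. Thus
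\begin{equation}
S_\phi\simeq\frac{3(2-c-Qc)}{\Delta}\,\mathcal K,\qquad S_r\simeq\frac{7+3Q}{\Delta}\,\mathcal K .
\label{coef}
\end{equation}
This applies for every $Q$ if $\Gamma\propto T$, and for $Q>1/15$ if $\Gamma\propto T^3$. These are the frictions of the models of Ref.~\cite{models}. For $\Gamma\propto T^3$ and smaller $Q$, Result 1 still holds, with a slower rate.

In linear theory $\mathcal K=\frac13(k/aH)^2\zeta$, and Eq.~(\ref{coef}) could be found by expanding the known perturbation equations \cite{mg,lpr} in $k/aH$. In Eq.~(\ref{slave}), however, $R$ is the full nonlinear curvature and the error is controlled. Slightly curved FRW solutions are among the allowed perturbations, and for them $\hat R$ stays away from zero. The rate $\sigma^2$ therefore cannot be improved.

Consider now $\Gamma=\Gamma(\phi)$, as in Ref.~\cite{oj}. In slow roll $c_s^2\simeq-1$ and $\frac43\rho_r\simeq Q\dot\phi_0^2$, so Eqs.~(\ref{nad}) and (\ref{coef}) give
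\begin{equation}
\frac{\tau\delta S}{\rho+p}\simeq\frac{2S_\phi+4QS_r}{1+Q}\simeq\Big(2+\frac1{1+Q}+\frac3{1+3Q}\Big)\mathcal K .
\label{c0}
\end{equation}
The coefficient {\it decreases} with the dissipation, from 6 to 2. This confirms the conclusion of Ref.~\cite{oj} for small $Q$, but not the estimate $\dot{\mathcal R}\propto\Gamma\Phi$ given there for the curvature perturbation in terms of the Bardeen potential. That term has no gradient suppression, so it must be cancelled by the terms that were dropped. Our result agrees with the linear analyses of Refs.~\cite{hmb,mx,mg}.

\section{Some worked examples}

Let us take $V\propto\phi^{k_1}$ and $\Gamma\propto\phi^{k_2}$, with $k_1>0$ and $k_2\le k_1/2$. The quartic and quadratic models of Ref.~\cite{oj} are $(k_1,k_2)=(4,2)$ and $(2,0)$. The coefficient of $\Gamma$ is now arbitrary. With $\chi=\phi_0'/\phi_0$, the exact background equations imply
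\begin{gather}
\chi'=\chi(\epsilon-\eta-\chi),\qquad Q'=Q(k_2\chi+\epsilon),\qquad
j'=j\,[k_2\chi+\epsilon-2\eta-4(j-1)],\nonumber\\
\eta'=3Q'-(3+3Q-\eta)\,[(k_1-1)\chi+\epsilon+\eta],\qquad
\epsilon_\phi'=2(\epsilon-\eta)\epsilon_\phi,\qquad \epsilon_r'=(4j-4+2\epsilon)\epsilon_r .
\label{mono}
\end{gather}

Since $3H^2\ge V$, $Q$ is bounded for $\phi_0\ge1$. Put $z=(\eta,j-1)$ and suppose that $|z|\le1/10$. From $V_\phi=-(3+3Q-\eta)H\dot\phi_0$ we get $\chi=O(\phi_0^{-2})$. Then $\epsilon_\phi=\frac12\chi^2\phi_0^2$ and $\epsilon_r=Q\epsilon_\phi/j$ are also $O(\phi_0^{-2})$. Consequently
\begin{equation}
z\cdot z'\le-2.9\,\eta^2-3.6\,(j-1)^2+2.2\,|\eta||j-1|+O(\phi_0^{-2})\le-2|z|^2+O(\phi_0^{-2}).
\end{equation}
There is thus a $\phi_1$ such that a solution starting with $|z|\le1/10$ keeps this property, with $\epsilon\le1/2$, for as long as $\phi_0\ge\phi_1$.

Conditions (i) and (ii) follow, because Eq.~(\ref{mono}) is a closed polynomial system for bounded quantities and $\gamma=1$. Moreover, for any vector $y$,
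\begin{equation}
y\cdot Ay\le-2.8\,y_1^2-3.6\,y_2^2+2.1\,|y_1y_2|\le-2.07\,|y|^2 ,
\end{equation}
so (iii) holds with $\lambda=2.07$, whatever the value of $Q$. Results 1 and 2 therefore apply, with constants that do not depend on how large $\phi_0$ is initially. Conditions (ii) and (iii) are insensitive to a stretch of bounded length on which (i) holds. The results thus extend from $\phi_1$ through the end of inflation, over any such stretch with $\dot\phi_0\ne0$.

Our second example does not use slow roll at all. Choose constants $0<\epsilon<1$, $Q>0$ and $c$, and set
\begin{equation}
\eta=\epsilon,\qquad j=1-\frac\epsilon2,\qquad \epsilon_\phi=\frac{\epsilon j}{Q+j},\qquad \epsilon_r=\frac{\epsilon Q}{Q+j}.
\end{equation}
With $H\propto e^{-\epsilon N}$ and $\phi_0=\sqrt{2\epsilon_\phi}\,N$, this is a scaling solution, of a familiar type \cite{scaling}, for
\begin{equation}
V\propto e^{-\beta\phi},\qquad \Gamma\propto T^ce^{-(2-c)\beta\phi/4},\qquad \beta=2\epsilon/\sqrt{2\epsilon_\phi}.
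\end{equation}
Conditions (i) and (ii) hold with $N_e=\infty$. The matrix $A$ is constant, and
\begin{equation}
-\tr A=3+3Q-\epsilon+(4-c)j,\qquad
\det A=(4-c)(3-\epsilon)j+3Q(4+c-\epsilon)+2\epsilon_r .
\end{equation}
If both expressions are positive, the solution is nonlinearly stable for all future time, $S\to0$, and $\hat h$ converges. If either is negative, Eq.~(\ref{hom}) has an unstable manifold and there are growing homogeneous perturbations. In particular, for $-3\le c\le4$ every one of these accelerating solutions is stable, for every $Q$.

\section{Conclusions}

We have proved that WI becomes adiabatic on large scales in full general relativity. Under conditions (i) and (ii), uniform exponential decay of small entropy perturbations is equivalent to the stability of the matrix $A$ of Eq.~(\ref{A}). The curvature perturbation then freezes, with an error bound that holds for any number of e-folds. When the homogeneous modes decay fast enough, the entropy perturbation is fixed by the spatial curvature through Eq.~(\ref{slave}). Weak dissipation is needed for none of this.

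The perturbations must be small within a horizon patch, and the allowed size depends on the upper bound on $Q$. Such a dependence is to be expected from the amplification found in Ref.~\cite{gm}. We have allowed a smooth force, but white noise acting on all scales is not covered. Nor have we treated viscosity, thermal corrections to $V$, or oscillations of the inflaton. These are natural subjects for further work.

\appendix

\section{Evolution equations in the orthonormal frame}

Let $e_0=\partial_t$. The frame satisfies $\nabla_{e_0}e_a=0$, $\nabla_{e_I}e_0=K_{IJ}e_J$ and $g(\nabla_{e_I}e_J,e_C)=\varepsilon_{JCD}\,\omega_{ID}$. We write $(\curl Y)_{IJ}=\varepsilon_{ICD}\,e_CY_{DJ}$, and denote by $*$ any contraction with constant coefficients. The Maxwell-like form obtained below is known from tetrad formulations of the vacuum equations \cite{tetrad}.

Since $[e_0,e_I]=-K_{IJ}e_J$, we have $\partial_te_I^i=-K_{IJ}e_J^i$. With the convention $R_{abcd}=g(R(e_a,e_b)e_c,e_d)$, the same commutator gives
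\begin{equation}
\partial_t\omega_{IJ}+K_{IC}\omega_{CJ}=\tfrac12\varepsilon_{JCD}R_{0ICD}=(\curl K)_{JI}+\omega*K ,
\end{equation}
where the last step is the Codazzi equation. The momentum constraint reads
\[
(\curl K)_{JI}-(\curl K)_{IJ}=-\varepsilon_{IJC}T_{0C}+\omega*K .
\]
The remaining Einstein equations are
\begin{equation}
\partial_tK_{IJ}+(\tr K)K_{IJ}+{}^3R_{IJ}=T_{IJ}-\tfrac12(T_{CC}-T_{00})\delta_{IJ},\qquad
{}^3R+(\tr K)^2-|K|^2=2T_{00}.
\label{a2}
\end{equation}
In three dimensions the Einstein tensor is the double dual of the curvature, so ${}^3R_{IJ}-\frac12{}^3R\,\delta_{IJ}=(\curl\omega)_{IJ}+\omega*\omega$. Using both constraints we obtain
\begin{align}
\partial_tK_{IJ}+(\curl\omega)_{IJ}&=\omega*\omega-(\tr K)K_{IJ}+T_{IJ}
+\tfrac12\big[(\tr K)^2-|K|^2-T_{00}-T_{CC}\big]\delta_{IJ},\label{a3}\\
\partial_t\omega_{IJ}-(\curl K)_{IJ}&=\omega*K-\varepsilon_{IJC}T_{0C}.\label{a4}
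\end{align}

For the scalar field, with $u^0=(1+|u|^2)^{1/2}$ and $\phi_u=u^0\phi_t+u_I\psi_I$,
\begin{equation}
\partial_t\phi_t-e_I\psi_I=\omega*\psi-(\tr K)\phi_t-V_\phi-\Gamma\phi_u,\qquad
\partial_t\psi_I-e_I\phi_t=-K_{IJ}\psi_J .
\label{a5}
\end{equation}
For the radiation, with $d_u=u^0\partial_t+u_Ie_I$,
\begin{align}
3d_u\ell+\frac{u_I}{u^0}\partial_tu_I+e_Iu_I&=-u^0\tr K+\omega*u+\frac{3\Gamma\phi_u^2}{4\rho_r},\label{a6}\\
d_uu_I+e_I\ell+u_Id_u\ell&=-u^0K_{IJ}u_J+\omega*u*u-\frac{3\Gamma\phi_u}{4\rho_r}(\psi_I+\phi_uu_I).\label{a7}
\end{align}
We multiply Eq.~(\ref{a7}) by $P_{JI}=\delta_{JI}-u_Ju_I/(u^0)^2$. The terms in $\ell$ become $e_J\ell+(u_J/u^0)\partial_t\ell$, and the pair (\ref{a6}), (\ref{a7}) becomes symmetric.

The whole system is now symmetric hyperbolic. The equations for $\phi$ and $e_I^i$ contain no spatial derivatives. At $u=0$ the characteristic speeds are $0$, $\pm1/\sqrt3$ and $\pm1$.

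Passing to $U$ preserves the symmetry, because $K$ and $\omega$ are divided by the same factor, as are $\phi_t$ and $\psi$. Also $e_I/H=\sigma(1+E)_I^i\partial_i$. The coefficients that appear on the right are built from $\epsilon$, $\eta$, $j$ and
\[
V/H^2,\qquad V_\phi/H\dot\phi_0,\qquad \Gamma/H,\qquad \dot\phi_0^2/H^2,\qquad \rho_r/H^2,\qquad \Gamma\dot\phi_0^2/H\rho_r .
\]
Each of these is a polynomial in the background parameters, multiplied by factors such as $H(m)/H(N)$, $\dot\phi_0(m)/\dot\phi_0(N)$, $e^{\pm4L}$ and $\gamma(m,S_r)$. Furthermore $\theta=\int_N^m[H(N)/H(\bar N)]\,d\bar N$, so $m-N=\lin\theta$. By (i), all coefficients are smooth in $U$ uniformly in $N$. Since $U=0$ is a solution, we arrive at Eq.~(\ref{sys}).

It remains to derive Eqs.~(\ref{o1})--(\ref{o5}). Equation~(\ref{o1}) follows from $\psi_I=\dot\phi_0(m)\,e_I\theta/H$ and from the Koszul formula for $\omega$. Eliminating $d_u\ell$ between Eqs.~(\ref{a6}) and (\ref{a7}) gives
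\begin{equation}
d_uu_I+e_I\ell-\frac{u_I}3\Big(\frac{u_J}{u^0}\partial_tu_J+e_Ju_J\Big)
=-u^0H(m)\Sigma_{IJ}u_J-\frac{\Gamma\phi_u}{\rho_r}\Big(\phi_uu_I+\frac34\psi_I\Big)+\omega*u*u .
\end{equation}
Solving for $\partial_tu$ yields Eq.~(\ref{o2}).

Equation~(\ref{o3}) is the trace-free part of the first equation in (\ref{a2}). Indeed ${}^3R_{IJ}/H^2=\sigma\lin{\partial\Omega}+\lin\Omega\lin\Omega$, and the trace-free part of $T_{IJ}$ is quadratic in $\psi$ and $u$.

Next, substitute Eq.~(\ref{o2}) into Eq.~(\ref{a6}). In the resulting equation, in the first equation of (\ref{a5}) and in the Hamiltonian constraint, every term containing $W$, $\Sigma$ or a spatial derivative is of the form $Z$. The other terms reproduce Eq.~(\ref{hom}) with $S\to y$, $\hat\Theta\to1+y_3$ and $\mathcal K=0$. Since $m-N$ and $m'-1$ are both of the form $\lin U$, this gives Eq.~(\ref{o4}). Finally, Eq.~(\ref{o5}) follows from the exact relations
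\begin{equation}
\theta'=-\epsilon\theta+e^{y_1}-1,\qquad
\hat E'=\frac{H(m)}{H(N)}\,(e^{y_1}-1-y_3-\Sigma)\,\hat E .
\end{equation}

\section{Energy estimate and continuation of the solution}

Write Eq.~(\ref{sys}) as
\begin{equation}
U'+\sigma J^i(U)\,\partial_iU=F_1(N)U+F_2,\qquad J^i=(M^0)^{-1}M^i,\qquad F_2=\lin U\lin U ,
\end{equation}
and define $I_s=\sum_{|\alpha|\le s}\int_{B_N}\partial^\alpha U\cdot M^0\partial^\alpha U\,d^3x$. We apply $\partial^\alpha$, multiply by $M^0\partial^\alpha U$ and integrate by parts. The boundary contribution to $I_s'$ is
\begin{equation}
-\sigma\oint\partial^\alpha U\cdot\big[(1+b)M^0+M^ix_i/|x|\big]\partial^\alpha U .
\end{equation}
It is not positive for small $U$, because the characteristic speeds at $U=0$ do not exceed 1.

The standard Moser inequalities \cite{taylor} state that, for $\|U\|_{C^1}$ small and $|\alpha|\le s$,
\begin{equation}
\|[\partial^\alpha,J^i]\partial_iU\|_{L^2}+\|F_2\|_{H^s}\le C_s\|U\|_{C^1}\|U\|_{H^s}.
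\end{equation}
The constants are uniform in $N$, since by (ii) the radii of the balls lie in a fixed compact subset of $(0,\infty)$. The function $\sigma$ is bounded, and $(M^0)'$ and $\partial_iM^i$ are $O(\|U\|_{C^1})$. The matrix $F_1(N)$ is bounded and commutes with $\partial^\alpha$. Therefore
\begin{equation}
I_s'\le\big(2\Lambda_0+C_s\|U\|_{C^1}\big)I_s ,
\label{b4}
\end{equation}
where $\Lambda_0$ is fixed by $\sup\|F_1\|$ and does not depend on $s$. This proves Eq.~(\ref{energy}) with $\Lambda=\Lambda_0+1$. The same computation in $L^2$, applied to the difference of two solutions, proves uniqueness.

Local existence follows from the classical argument \cite{cb}. We extend smooth data on a closed ball to a neighborhood, without imposing the constraints outside the ball. In wave coordinates, the reduced equations for the metric, its first derivatives, $\phi$, $\nabla\phi$, $\ell$ and $u$ are symmetric hyperbolic, because the interaction contains no derivatives of these unknowns. They have a smooth local solution. Equation~(\ref{model}) implies that the total energy-momentum tensor is conserved. The wave gauge condition therefore propagates, and the Einstein equations hold in the domain of dependence of the ball. For a short time we can introduce Gaussian coordinates and the parallel frame there. The balls $B_N$ shrink faster than light, so they lie inside this domain.

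Suppose now that a smooth solution exists for $N<N_1<\infty$, with $\|U\|_{C^1}$ small. Equation~(\ref{b4}), applied for every $s$, bounds all spatial derivatives up to $N_1$, and Eq.~(\ref{sys}) bounds the time derivatives. The solution thus extends smoothly to $B_{N_1}$, where it satisfies the constraints. Local existence continues it beyond $N_1$. The two pieces join smoothly, since both solve Eq.~(\ref{sys}) with the same values on $B_{N_1}$.

\end{document}
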